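# Sharp equivalence of ensembles for the magnetic response of ideal Bose and Fermi gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cornean proved that the canonical and grand canonical magnetizations of an ideal charged Bose gas, in a cube of side $L$ and a fixed nonzero field, differ by $O(L^{-3/2+\delta})$. We show that the difference has exact order $L^{-3}$ and compute its coefficient. The bound $O(L^{-3})$ extends to all field derivatives, to fermions at every positive temperature, and to general containers and potentials. In cubes we obtain a complete expansion in $1/L$. For the condensed Bose gas we find the limiting magnetization in fields that vanish as $L\to\infty$, and the exact range of fields on which Cornean's limit is uniform.

## 1. Introduction

### 1.1 Setting

Put $\hbar=m=e/c=1$ and fix $\beta>0$. For a bounded open set $\Lambda\subset\mathbb R^3$, let
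$$H_\Lambda(\omega)=\tfrac12(-i\nabla-\omega a)^2+V+\omega S,\qquad a(x)=\tfrac12(-x_2,x_1,0),$$
act on $L^2(\Lambda;\mathbb C^q)$ with Dirichlet conditions. Here $V$ is a real Kato-class potential on $\mathbb R^3$, and $S$ is a real diagonal matrix, so the Pauli operator is included. Let $E_1\le E_2\le\cdots$ be the eigenvalues and $W=e^{-\beta H_\Lambda(\omega)}$.

Set $\varepsilon=1$ for bosons and $\varepsilon=-1$ for fermions. The partition functions are given by
$$\Xi(z,\omega)=\det(1-\varepsilon zW)^{-\varepsilon}=\sum_{N\ge0}Z_Nz^N .$$
The function $\Psi=\log\Xi$ is holomorphic for $\varepsilon z\notin[e^{\beta E_1},\infty)$. Given $N\ge1$, let $\zeta=\zeta(\omega)>0$ be the unique solution of $z\partial_z\Psi=N$, with $\zeta<e^{\beta E_1}$ for bosons. Define
$$F=-\beta^{-1}\log Z_N,\qquad \tilde F=\beta^{-1}\big(N\log\zeta-\Psi(\zeta,\omega)\big),\qquad \sigma^2=(z\partial_z)^2\Psi\big|_{z=\zeta}.$$
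These three quantities are differentiated in $\omega$ at fixed $N$ and $\Lambda$.

For $\Lambda_L=(0,L)^3$ and $N=\rho L^3\in\mathbb N$, write
$$f_L=F/L^3,\qquad \tilde f_L=\tilde F/L^3,\qquad m_L=\partial_\omega f_L,\qquad \tilde m_L=\partial_\omega\tilde f_L .$$
The *free Bose gas* is the case $\varepsilon=q=1$, $V=S=0$, $\Lambda=\Lambda_L$.

### 1.2 Previous results

For the free Bose gas with fixed $\omega>0$, Cornean [C] proved that $m_L$ converges and that $|m_L-\tilde m_L|\le C_\delta L^{-3/2+\delta}$. He left open higher derivatives, the surface term of $\tilde m_L$, and fermions at low temperature. In the last case his integration contour meets the cut of $\Psi$.

Briet, Cornean and Louis [BCL1, BCL2] proved convergence of all field derivatives of the *grand canonical* pressure, for both statistics and all fugacities off the cut. They remark in [BCL2] that canonical limits can be deduced, without giving a proof or rate there. Grand canonical results for singular and random potentials are in [BCS, BS]. Savoie [Sa] proved convergence of the canonical zero-field susceptibility of a Fermi gas in the dilute semiclassical regime.

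Surface terms of grand canonical quantities were obtained by Kunz [K] and by Cornean, Fournais, Frank and Helffer [CFFH]. Macris, Martin and Pulé proved decay of currents away from the boundary [MMP1] and found corner terms for Boltzmann statistics [MMP2]. Schafroth [Sc] found that the infinite-volume Bose magnetization has a nonzero limit as $\omega\downarrow0$ above the critical density.

### 1.3 New results

**Theorem 1 (sharp equivalence).** Fix $M\ge1$ and $n\ge0$. There are $C,L_0$, depending only on $\beta,V,S,M,n$, with the following property. Let $\Lambda$ be any nonempty open subset of a translate of $\Lambda_L$, with $L\ge L_0$. Let $N\ge L^3/M$ and $|\omega|\le M$. Assume that
$$\zeta\le M,\quad\text{and, for bosons,}\quad \zeta e^{-\beta E_1}\le1-1/M. \tag{H}$$
Then
$$\Big|\partial_\omega^n\Big(\beta F-\beta\tilde F-\tfrac12\log(2\pi\sigma^2)\Big)\Big|\le CL^{-3},\qquad \big|\partial_\omega^n\log(\sigma^2/L^3)\big|\le C .$$
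In particular $|\partial_\omega^n(F-\tilde F)|\le C$ for $n\ge1$.

For fermions, (H) is automatic at every temperature, with a suitable $M$, if $N=O(L^3)$ and $\Lambda$ contains at least $cL^3$ disjoint unit cubes. This follows from (2.4) below.

For the next theorem, let $E_*(\omega)=\inf\operatorname{spec}H_{\mathbb R^3}(\omega)$ and
$$\mathcal D=\{(z,\omega)\in\mathbb C\times\mathbb R:\ \varepsilon z\notin[e^{\beta E_*(\omega)},\infty)\}.$$

**Theorem 2 (complete expansion).** Let $V$ be $\mathbb Z^3$-periodic and $\Lambda=\Lambda_L$ with $L\in\mathbb N$. If $V=0$, real $L$ is allowed.

**(a)** There are smooth functions $\psi_0,\dots,\psi_3$ on $\mathcal D$, holomorphic in $z$, such that
$$\Psi=\psi_0L^3+\psi_1L^2+\psi_2L+\psi_3+O(e^{-cL})$$
in $C^n(K)$, for every $n$ and every compact $K\subset\mathcal D$, with $c=c(n,K)>0$.

**(b)** Let $\rho_c(\omega)$ be the supremum of $z\partial_z\psi_0$ over $z>0$ with $(z,\omega)\in\mathcal D$. For fermions $\rho_c=\infty$. On the open set $\mathcal U=\{(\rho,\omega):0<\rho<\rho_c(\omega)\}$ there are smooth functions $c_j,\tilde c_j$ such that, for every $J\ge4$,
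$$f_L=\frac{3\log L}{2\beta L^3}+\sum_{j=0}^{J-1}\frac{c_j}{L^j}+O(L^{-J}),\qquad \tilde f_L=\sum_{j=0}^{J-1}\frac{\tilde c_j}{L^j}+O(L^{-J}).$$
Both expansions are locally uniform on $\mathcal U$ and may be differentiated any number of times in $\omega$. Moreover
$$c_j=\tilde c_j\quad(j\le2),\qquad c_3-\tilde c_3=\frac{\log(2\pi\kappa)}{2\beta}.$$
Here $\kappa$ is $(z\partial_z)^2\psi_0$ evaluated at the positive solution $\zeta_\infty$ of $z\partial_z\psi_0=\rho$.

**(c)** For the free Bose gas and all $\beta,\rho,\omega>0$,
$$\lim_{L\to\infty}L^3(m_L-\tilde m_L)=-\tfrac14\operatorname{Cov}\big(k,\mathcal L(k\theta)\big)<0 .$$
Here $\theta=\beta\omega/2$ and $\mathcal L(u)=\coth u-1/u$. The random integer $k\ge1$ has law proportional to $\sqrt k\,\zeta_\infty^k/\sinh(k\theta)$.

Thus $L^{-3}$ is the exact rate at every point covered by Cornean's theorem, and his three open questions have affirmative answers.

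For the free Bose gas, the only points excluded from (b) are $\omega=0$, $\rho\ge\rho_0$, where $\rho_0=\sum_{k\ge1}(2\pi k\beta)^{-3/2}$. Let $\lambda_*(b)$ be the lowest Dirichlet eigenvalue of $\frac12(-i\nabla-ba)^2$ on the unit square. It is analytic outside a discrete set. Put $\lambda_*'(\infty)=\frac12$ and $m_\infty=\partial_\omega c_0$.

**Theorem 3 (condensed phase).** Consider the free Bose gas with $\rho\ge\rho_0$. Let $0\le\omega_L\to0$ and $L^2\omega_L\to b_0\in[0,\infty]$. If $b_0<\infty$, assume that $\lambda_*$ is differentiable at $b_0$. Then
$$\lim m_L(\omega_L)=\lim\tilde m_L(\omega_L)=(\rho-\rho_0)\,\lambda_*'(b_0).$$
Consequently, for $\rho>\rho_0$ and $0<K_L\le L^2$,
$$\sup_{K_LL^{-2}\le\omega\le1}|m_L(\omega)-m_\infty(\omega)|\to0\quad\text{if and only if}\quad K_L\to\infty .$$

**Methods.** Brownian loops are used as in [MMP1, MMP2]. Continuation from small fugacity by Vitali's theorem goes back to Angelescu (see [C]). We replace it by the three-circles theorem, applied to local increments of the pressure, which removes the need for magnetic perturbation theory. The saddle-point expansion is the classical Darwin–Fowler method, and $1/N$ ensemble corrections are familiar at a formal level [LPV]. The issue here is to justify the expansion with all field derivatives and across the fermionic cut. Theorem 3 uses Feynman's cycle decomposition.

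## 2. Preliminaries

Constants $C,c>0$ may depend on $\beta,V,S,M$ and the orders of derivatives and expansions, but never on $\Lambda$. They do not change when $V$ is translated. Since a translation changes $a$ only by a gauge transformation, we may move the origin freely.

Write $\Pi=-i\nabla-\omega a$ and $Q_R(y)=y+(-R,R)^3$. We use the following standard facts [Si, BHL]. First,
$$\langle u,|V|u\rangle\le\tfrac18\|\Pi u\|^2+C\|u\|^2. \tag{2.1}$$
Second, by the Feynman–Kac–Itô formula, the diagonal of the kernel of $e^{-tH_\Lambda(\omega)}$, summed over spin, is
$$\frac{\operatorname{tr}e^{-t\omega S}}{(2\pi t)^{3/2}}\ \mathbb E\Big[e^{i\omega tA}\,e^{-t\int_0^1V(x+\sqrt t\,\xi_s)ds}\,\mathbf 1\{x+\sqrt t\,\xi\subset\Lambda\}\Big]. \tag{2.2}$$
Here $\xi$ is a Brownian bridge from $0$ to $0$ in unit time, and $A=\int a(\xi)\cdot d\xi$ is its Lévy area. All moments of $A$ are finite, and
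$$\mathbb Ee^{i\tau A}=\frac{\tau/2}{\sinh(\tau/2)},\qquad \mathbb P(\max|\xi|\ge r)\le Ce^{-cr^2},\qquad \sup_x\mathbb Ee^{4t\int_0^1|V(x+\sqrt t\xi_s)|ds}\le Ce^{Ct}. \tag{2.3}$$

By (2.1), for $|\omega|\le M$ every unit cube supports a $k$-dimensional space of test functions with energy at most some $C_k$. If $\Lambda$ contains $\nu$ disjoint unit cubes, the min–max principle therefore gives, for $z>0$ off the cut,
$$z\partial_z\Psi\ge k\nu\,\frac{ze^{-\beta C_k}}{1+ze^{-\beta C_k}}\qquad(k\ge1). \tag{2.4}$$

The next estimate is of a known type (compare [BCS]). We need its dependence on the size of $\Lambda$.

**Lemma 4.** Let $\Lambda\subset Q_R(0)$, $R\ge1$ and $|\omega|\le M$. Then $W(\omega+\eta)$ is holomorphic in trace norm for complex $|\eta|<1/R$, and
$$\|W(\omega+\eta)\|\le C,\qquad \|W(\omega+\eta)-W(\omega)\|\le CR|\eta|,$$
$$\|W(\omega+\eta)\|_1\le CR^3,\qquad \|W(\omega+\eta)-W(\omega)\|_1\le CR^4|\eta| .$$

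*Proof.* The form $h_\eta$ of $H_\Lambda(\omega+\eta)$ on $H^1_0$ is a polynomial in $\eta$. Since $|\eta a|\le1$ on $\Lambda$, (2.1) gives
$$\big|h_\eta[u]-\tfrac12\|\Pi u\|^2\big|\le\tfrac14\|\Pi u\|^2+C\|u\|^2 .$$
These forms thus define a uniformly sectorial holomorphic family of type (B). Hence $T=e^{-\beta H_\Lambda(\omega+\eta)/4}$ is holomorphic in $\eta$, and $T$ and $H_\Lambda(\omega+\eta)T$ are uniformly bounded [Ka, Chs. VII and IX].

Applying the form bound to $Tu$ gives $\|(1+\Pi^2)^{1/2}T\|\le C$, where $\Pi^2$ has Dirichlet conditions. By (2.2),
$$\operatorname{Tr}(1+\Pi^2)^{-2}=\int_0^\infty te^{-t}\operatorname{Tr}e^{-t\Pi^2}dt\le CR^3 .$$
Hölder's inequality for Schatten norms yields $\|T^4\|_1\le\|T\|_4^4\le CR^3$. Cauchy's formula then gives holomorphy in trace norm, and the Schwarz lemma gives the two difference bounds. ∎

## 3. Exponential locality of all field derivatives

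Call $(z,\omega)\in\mathbb C\times\mathbb R$ *$M$-admissible* for $\Lambda$ if
$$|z|,|\omega|\le M\qquad\text{and}\qquad |1-\varepsilon zw|\ge1/M\quad\text{for all }w\in[0,e^{-\beta E_1}].$$
By Dirichlet monotonicity, admissibility passes to open subsets of $\Lambda$. Since $e^{-\beta E_1}\le C$, there is $\delta>0$, independent of $\Lambda$, such that $(z',\omega)$ is then $2M$-admissible whenever $z'$ is within $\delta$ of the segment $[0,z]$.

Let $\chi_y$ be the indicator of $Q_{1/2}(y)$. Define
$$p_\Lambda(y)=-\varepsilon\operatorname{Tr}\big[\chi_y\log(1-\varepsilon zW_\Lambda)\big]=\int_0^1\operatorname{Tr}\big[\chi_y\,zW_\Lambda(1-\varepsilon szW_\Lambda)^{-1}\big]ds, \tag{3.1}$$
with $p_\emptyset=0$. For $R=1,2,\dots$ put
$$d_R(y)=p_{\Lambda\cap Q_R(y)}(y)-p_{\Lambda\cap Q_{R-1}(y)}(y).$$
Then $d_R(y)=0$ unless $Q_{1/2}(y)$ meets $\Lambda$. Since $\int\chi_y\,dy=1$,
$$\Psi=\sum_{R\ge1}\int d_R(y)\,dy, \tag{3.2}$$
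and the sum is finite.

**Lemma 5.** At every $M$-admissible point, $|\partial_z^l\partial_\omega^nd_R(y)|\le Ce^{-cR}$, uniformly in $\Lambda$ and $y$.

*Proof.* By Cauchy's estimate in $z$, after doubling $M$, it suffices to treat $l=0$. Move $y$ to the origin. Fix an admissible $(z_0,\omega)$ and put $g(z)=\partial_\omega^nd_R(0)$.

*Step 1: a rough bound.* Let $z$ be within $\delta$ of $[0,z_0]$. For both domains in the definition of $d_R$, the inverse in (3.1) has norm at most $2M$. By Lemma 4 and a Neumann series, it is holomorphic and bounded by $4M$ when $\omega$ is replaced by $\omega+\eta$ with $|\eta|\le c/R$. On that disc $|d_R|\le CR^3$. Cauchy's estimate gives
$$|g(z)|\le B_R:=CR^{n+3}.$$

*Step 2: small fugacity.* Expand $p=\sum_{k\ge1}\varepsilon^{k-1}k^{-1}z^k\operatorname{Tr}(\chi_0W^k)$ and use (2.2) with $t=k\beta$. Only loops that start in $Q_{1/2}(0)$ and leave $Q_{R-1}(0)$ contribute to $d_R$. Each $\omega$-derivative inserts a factor $t(iA-S)$. By Hölder's inequality with exponents $4,4,2$ and (2.3),
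$$|g(z)|\le C\sum_{k\ge1}|z|^ke^{Ck}e^{-cR^2/k}\le Ce^{-R}\sum_{k\ge1}|z|^ke^{C'k}.$$
The last step uses $cR^2/k\ge R-k/(4c)$. So there is $r\in(0,\delta/4)$, independent of $R$ and $\Lambda$, with $|g(z)|\le Ce^{-R}$ for $|z|\le r$.

*Step 3: interpolation.* Move along $[0,z_0]$ in $j=\lceil M/r\rceil$ steps of length at most $r$. Let $s_i$ be the supremum of $|g|/B_R$ on the disc of radius $r$ about the $i$-th point. Hadamard's three-circles theorem with radii $r,2r,4r$ gives $s_{i+1}\le s_i^{1/2}$. Hence
$$|g(z_0)|\le B_R\,(Ce^{-R}/B_R)^{2^{-j}}\le Ce^{-cR}.\qquad∎$$

If $\Lambda$ lies in a cube of side $L\ge1$, Lemma 5 and (3.2) give
$$|\partial_z^l\partial_\omega^n\Psi|\le CL^3\quad\text{at all }M\text{-admissible points.} \tag{3.3}$$
For cubes and $V=S=0$, this recovers the main estimate of [BCL2].

## 4. Proof of Theorem 1

The identities below hold in a neighbourhood of the given $\omega$ and may be differentiated there. The estimates are needed only at $\omega$ itself.

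Put
$$h=L^{-3/2},\qquad \Phi(\alpha,\omega)=h^2\Psi(e^\alpha,\omega),\qquad \alpha_*=\log\zeta,\qquad \kappa_r=\partial_\alpha^r\Phi(\alpha_*,\omega).$$
With $w_j=\zeta e^{-\beta E_j}$ and $v_j=w_j/(1-\varepsilon w_j)^2$, we have
$$N=\sum_j\frac{w_j}{1-\varepsilon w_j},\qquad \sigma^2=L^3\kappa_2=\sum_jv_j .$$
By (H), $1/M\le1-\varepsilon w_j\le C$. Therefore
$$v_j\le C,\qquad \sigma^2\ge cN,\qquad \kappa_2\ge c. \tag{4.1}$$

Differentiate the equation $\partial_\alpha\Phi(\alpha_*,\omega)=N/L^3$ repeatedly. By (3.3) and (4.1), each $\omega$-derivative of $\alpha_*$ of positive order is bounded. So are the $\kappa_r$ and their derivatives. This proves the second estimate of the theorem.

Cauchy's formula for $Z_N$ gives
$$e^{-\beta(F-\tilde F)}=\frac1{2\pi}\int_{-\pi}^\pi G(\phi,\omega)\,d\phi,\qquad G=e^{-iN\phi}\,\frac{\Xi(\zeta e^{i\phi},\omega)}{\Xi(\zeta,\omega)} .$$
By (4.1),
$$|G|^2=\prod_j\big(1+2\varepsilon v_j(1-\cos\phi)\big)^{-\varepsilon}\le e^{-cL^3\phi^2}. \tag{4.2}$$

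**The main arc.** Let $\phi_0=\pi$ for bosons and $\phi_0=\pi/2$ for fermions. For $|\phi|\le\phi_0$ the point $(\zeta e^{i\phi},\omega)$ is $M$-admissible. Taylor's formula gives
$$G=e^{-h^{-2}\phi^2u(\phi,\omega)},\qquad u=\int_0^1(1-s)\,\partial_\alpha^2\Phi(\alpha_*+is\phi,\omega)\,ds .$$
Every derivative of $u$ is bounded by (3.3), and $\operatorname{Re}u\ge c$ by (4.2).

Substitute $\phi=ht$. For $|t|\le\phi_0/h$ and $0\le s\le h$,
$$\big|\partial_s^k\partial_\omega^n\,e^{-t^2u(st,\omega)}\big|\le C(1+|t|)^{3k+2n}e^{-ct^2}.$$
Expand in $s$ about $0$ with a remainder of order $2J$, and set $s=h$. The $k$-th coefficient is $e^{-\kappa_2t^2/2}$ times a polynomial in $t,\kappa_3,\dots,\kappa_{k+2}$, which is odd in $t$ when $k$ is odd. Odd terms integrate to zero. Extending the other integrals to $\mathbb R$ costs $O(e^{-cL^3})$. Thus
$$\frac{\sqrt{2\pi\sigma^2}}{2\pi}\int_{-\phi_0}^{\phi_0}G\,d\phi=1+\sum_{j=1}^{J-1}\gamma_jL^{-3j}+O(L^{-3J}), \tag{4.3}$$
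where the $\gamma_j$ are universal polynomials in $\kappa_2^{-1},\kappa_3,\dots,\kappa_{2j+2}$. The remainder estimate also holds for each $\omega$-derivative.

**The arc that may cross the cut.** It remains to treat fermions with $\pi/2\le|\phi|\le\pi$. Here we use that $\Xi$, unlike $\Psi$, is entire in $z$.

Translate $\Lambda$ into $Q_L(0)$. Let $\alpha',\omega'$ be complex, with $|\alpha'-\alpha_*|,|\omega'-\omega|\le cL^{-4}$. For small $c$, Lemma 4 shows that
$$X=e^{i\phi}\big(e^{\alpha'}W(\omega')-\zeta W(\omega)\big)$$
satisfies $\|X\|_1\le1$. Set
$$B=(1+\zeta^2W(\omega)^2)^{1/2},\qquad U=B^{-1}(1+\zeta e^{i\phi}W(\omega)),\qquad T=U+B^{-1}X .$$
Then $1+e^{\alpha'+i\phi}W(\omega')=BT$, and $B-1$, $U-1$, $T-1$ are trace class. We have $\|B^{-1}\|\le1$, and $\|U\|\le1$ because $\cos\phi\le0$. Consequently
$$|\det T|^2=\det(T^*T)\le e^{\operatorname{Tr}(T^*T-1)}\le e^{2\|X\|_1+\|X\|_1^2}\le e^3 .$$
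Also
$$\frac{\det B}{\Xi(\zeta,\omega)}=\prod_j(1-2v_j)^{1/2}\le e^{-\sigma^2}.$$
Hence $|\Xi(e^{\alpha'+i\phi},\omega')|\le Ce^{-cL^3}\Xi(\zeta,\omega)$ on the whole polydisc.

Apply Cauchy's estimates and the chain rule to the numerator of $G$, and (3.3) to its denominator. This gives $|\partial_\omega^nG|\le CL^{4n}e^{-cL^3}$ on this arc.

For both statistics and large $L$, it follows that
$$\beta(F-\tilde F)=\tfrac12\log(2\pi\sigma^2)-\log\Big(1+\sum_{j=1}^{J-1}\gamma_jL^{-3j}\Big)+O(L^{-3J}), \tag{4.4}$$
with any fixed number of $\omega$-derivatives. The case $J=1$ completes the proof. ∎

## 5. Proof of Theorem 2

The function $E_*$ is continuous. Indeed, apply IMS localization on cubes of side $r\ge1$, with a gauge centred in each cube. For bounded fields and small $r|\omega-\omega'|$, (2.1) then gives
$$|E_*(\omega)-E_*(\omega')|\le C(r^{-2}+r|\omega-\omega'|).$$
Thus $\mathcal D$ is open. Since $E_1\ge E_*$, each compact subset of $\mathcal D$ is $M$-admissible for all $\Lambda$, with a common $M$.

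**(a)** By covariance under magnetic translations, $d_R(y)$ depends only on $y\bmod\mathbb Z^3$ and on the three intervals
$$(-y_i,L-y_i)\cap(-R,R),\qquad i=1,2,3 .$$
It vanishes unless $y\in(-1,L+1)^3$.

Suppose $L\ge2R$, and split each coordinate integral at $R$ and $L-R$. On $(-1,R)$ the data of that coordinate do not depend on $L$. The same holds on $(L-R,L+1)$ after shifting the variable by $L$. On $[R,L-R]$ the integrand is $1$-periodic in that coordinate, and constant if $V=0$, so this part contributes $L-2R$ times an integral over one period. Therefore
$$\int d_R(y)\,dy=P_R(L):=\sum_{j=0}^3a_{R,j}(z,\omega)(L-2R)^j\qquad(L\ge2R),$$
with $a_{R,j}$ independent of $L$.

By Lemma 5, the coefficients of the polynomial $P_R$ are $O(R^3e^{-cR})$ in $C^n(K)$. Define the $\psi_j$ by $\sum_{R\ge1}P_R(L)=\sum_{j=0}^3\psi_jL^{3-j}$. By (3.2), the error is
$$\sum_{R>L/2}\Big(\int d_R(y)\,dy-P_R(L)\Big)=O(e^{-c'L}).$$

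**(b)** Let $\varrho(z,\omega)=z\partial_z\psi_0$ for $z>0$. It tends to $0$ as $z\downarrow0$. Passing to the limit in (2.4) shows that $\varrho>0$, and that $\varrho\to\infty$ as $z\to\infty$ for fermions. The argument for (4.1) gives $z\partial_z\varrho\ge c\varrho>0$ locally. Hence $(z,\omega)\mapsto(\varrho,\omega)$ is a diffeomorphism onto $\mathcal U$. So $\mathcal U$ is open and $\zeta_\infty$ is smooth.

Put $\hat\Phi(\alpha,\omega,t)=\sum_{j=0}^3t^j\psi_j(e^\alpha,\omega)$. Near a point of $\mathcal U$ and for small $t$, the implicit function theorem gives a smooth solution $\hat\alpha(\rho,\omega,t)$ of $\partial_\alpha\hat\Phi=\rho$, equal to $\log\zeta_\infty$ at $t=0$. Near this solution $\partial_\alpha^2\hat\Phi\ge c$. By (a) and the monotonicity of $\partial_\alpha\Phi$,
$$\alpha_*=\hat\alpha(\rho,\omega,1/L)+O(e^{-cL}).$$
Implicit differentiation gives the same estimate for each $\omega$-derivative. In particular, (H) holds for large $L$.

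Thus $\tilde f_L$ and every $\kappa_r$ are smooth functions of $(\rho,\omega,1/L)$, up to errors that are exponentially small with each $\omega$-derivative. Insert this into (4.4), use $\sigma^2=L^3\kappa_2$, and apply Taylor's formula in $1/L$. Since $\kappa_2=\kappa+O(1/L)$, all the assertions follow.

**(c)** Here $\beta E_*=\theta$. By (2.2), (2.3) and analytic continuation from small $z$,
$$\varrho=\sum_{k\ge1}n_k,\qquad n_k=\frac{z^k}{(2\pi k\beta)^{3/2}}\,\frac{k\theta}{\sinh k\theta},\qquad 0<z<e^\theta .$$
The series diverges as $z\uparrow e^\theta$, so $\rho_c(\omega)=\infty$ for $\omega>0$. At $\omega=0$ the same formula gives $\rho_c=\rho_0$.

Take $z=\zeta_\infty=e^{\alpha(\theta)}$. Then $\kappa=\sum kn_k$ and
$$\partial_\theta n_k=kn_k\big(\alpha'-\mathcal L(k\theta)\big).$$
Let $\mathbb E$ refer to the law $kn_k/\kappa$, which is the law in the statement. Since $\sum n_k=\rho$ is fixed, $\alpha'=\mathbb E\mathcal L(k\theta)$. Hence
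$$\partial_\theta\log\kappa=\mathbb E\big[k(\alpha'-\mathcal L(k\theta))\big]=-\operatorname{Cov}(k,\mathcal L(k\theta)).$$
The covariance is positive because $\mathcal L$ is strictly increasing and $k$ is not constant. By (b), the required limit equals $(2\beta)^{-1}\partial_\omega\log\kappa=\frac14\partial_\theta\log\kappa$. ∎

## 6. Proof of Theorem 3

### 6.1 One particle

Label the Dirichlet eigenvalues of $\frac12(-i\nabla-ba)^2$ on the unit square as real-analytic branches $\lambda_j(b)$, with analytic orthonormal eigenfunctions [Ka, Ch. VII]. The Feynman–Hellmann formula gives $|\lambda_j'|\le C\sqrt{\lambda_j}$. So the $\sqrt{\lambda_j}$ are uniformly Lipschitz, and $\lambda_*$ is locally the minimum of finitely many branches. Define
$$\mathcal M(b,s)=\frac{\sum_j\lambda_j'(b)e^{-s\lambda_j(b)}}{\sum_je^{-s\lambda_j(b)}},\qquad b\ge0,\ s>0 .$$

**Lemma 6.** For sufficiently large $b$ and $bs\ge2$,
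$$|\mathcal M(b,s)-\tfrac12|\le C\big((bs)^{-1/4}+b^{-1/4}\big).$$

*Proof.* Rescale to unit field on $Q=(-\ell/2,\ell/2)^2$, where $\ell=\sqrt b$. Put $\tau=bs$ and $\mu_j=\lambda_j/b-\frac12$. Let $D=\Pi_1+i\Pi_2$, with formal adjoint $D^*=\Pi_1-i\Pi_2$. Since $[\Pi_1,\Pi_2]=i$, the normalized eigenfunctions satisfy
$$D^*Du_j=2\mu_ju_j,\qquad DD^*u_j=2(\mu_j+1)u_j,\qquad \mu_j\ge0. \tag{6.1}$$
Let $\mathfrak a=a_1-ia_2$. Differentiating the form $\frac12\|Du\|^2$ in the field gives
$$\lambda_j'-\tfrac12=-\operatorname{Re}\int_Q\mathfrak a\,\bar u_jDu_j,\qquad\text{so}\qquad|\lambda_j'-\tfrac12|\le C\ell\sqrt{\mu_j}. \tag{6.2}$$

Write $[Y]=\sum_je^{-\tau\mu_j}Y_j$. The two-dimensional form of (2.2) gives $\sum_je^{-\mu_j}|u_j(x)|^2\le C$. For $\tau\ge2$ this implies
$$[\,|u(x)|^2]\le C,\qquad[\mu|u(x)|^2]\le C/\tau,\qquad[\mu]\le C\ell^2/\tau. \tag{6.3}$$
Let $\Sigma\subset Q$ be the strip of width $1$ along $\partial Q$. Choose $\chi\in C_c^\infty(Q)$ with $0\le\chi\le1$, $\chi=1$ on $Q\setminus\Sigma$ and $|\nabla\chi|\le C$.

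*The denominator.* We use the Berezin–Lieb coherent state argument. Let $\varphi_y$ be the magnetic translates of $(2\pi)^{-1/2}e^{-|x|^2/4}$. They satisfy $D\varphi_y=0$, and $(2\pi)^{-1}\int|\varphi_y\rangle\langle\varphi_y|\,dy$ is the projection onto the lowest Landau level. For $|y|\le\ell/4$,
$$\|\chi\varphi_y\|^2\ge\tfrac12,\qquad\|D(\chi\varphi_y)\|^2\le Ce^{-c\ell^2}. \tag{6.4}$$
With Dirichlet conditions on $D^*D$, Jensen's inequality gives
$$[1]\ge\frac1{2\pi}\int_{|y|\le\ell/4}\langle\chi\varphi_y,e^{-\tau D^*D/2}\chi\varphi_y\rangle\,dy\ge c\ell^2\qquad\text{for }\tau\le\ell^3. \tag{6.5}$$

*The case $\tau\ge\ell^3$.* The Gibbs mean $[\mu]/[1]$ is nonincreasing in $\tau$. By (6.3) and (6.5) at $\tau=\ell^3$, it is at most $C\ell^{-3}$. Then (6.2) and Cauchy–Schwarz give $|\mathcal M-\frac12|\le C\ell^{-1/2}=Cb^{-1/4}$.

*The case $2\le\tau\le\ell^3$.* Put $\partial_\pm=-i(\partial_1\pm i\partial_2)$. The product rule reads
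$$\partial_+(\bar vu)=\bar vDu-\overline{D^*v}\,u,\qquad\partial_-(\bar vu)=\bar vD^*u-\overline{Dv}\,u .$$
Eigenfunctions are smooth inside $Q$. For each of them, (6.1) therefore yields
$$\bar uDu=-\tfrac12\partial_-\big(\overline{D^*u}\,Du\big)-\mu\,\partial_+|u|^2 .$$
In (6.2), write $\mathfrak a=\chi\mathfrak a+(1-\chi)\mathfrak a$. Insert this identity into the first term and integrate by parts. Since $\partial_-\mathfrak a=0$ and $\partial_+\mathfrak a=-1$,
$$|\lambda'-\tfrac12|\le\mu+C\ell\int_\Sigma\big(|u||Du|+|D^*u||Du|+\mu|u|^2\big). \tag{6.6}$$

For a real Lipschitz function $\eta$, test (6.1) against $\eta^2u\in H_0^1(Q)$. This gives the Caccioppoli inequality
$$\|\eta Du\|^2\le4\mu\|\eta u\|^2+4\big\||\nabla\eta|u\big\|^2,$$
and the same inequality for $D^*u$ with $\mu+1$ in place of $\mu$.

For $r\ge1$, choose $0\le\eta\le1$ equal to $1$ on $\Sigma$, with $|\nabla\eta|\le1/r$ and support of area at most $C\ell r$ in $Q$. Take $r=\sqrt\tau$ for $D$ and $r=1$ for $D^*$. By (6.3),
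$$\Big[\int_\Sigma|Du|^2\Big]\le C\ell\tau^{-1/2},\qquad\Big[\int_\Sigma(|u|^2+|D^*u|^2)\Big]\le C\ell .$$
Now (6.6), (6.3) and Cauchy–Schwarz give $[\,|\lambda'-\frac12|\,]\le C\ell^2\tau^{-1/4}$. Dividing by (6.5) finishes the proof. ∎

**Lemma 7.** The function $\mathcal M$ is bounded. It tends to $0$ as $s(1+b)\to0$. For $b_0$ as in Theorem 3, it tends to $\lambda_*'(b_0)$ as $b\to b_0$ and $s(1+b)\to\infty$.

*Proof.* Every sequence of points $(b,s)$ has a subsequence in one of three regimes.

(i) *$s\to0$ and $bs\to\tau<\infty$.* The two-dimensional form of (2.2) gives
$$\sum_je^{-s\lambda_j}=(2\pi s)^{-1}\mathbb E[e^{ibsA}\vartheta_s].$$
Here $\vartheta_s\in[0,1]$ is the area of the set of $x$ for which $x+\sqrt s\,\xi$ stays in the square. It tends to $1$ almost surely. Differentiating in $b$ and using dominated convergence and (2.3), we get $\mathcal M\to\frac12\mathcal L(\tau/2)$, where $\mathcal L(0)=0$.

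(ii) *$b$ is bounded and $s\ge s_0>0$.* Then
$$|\mathcal M|\le C\sum_j\sqrt{\lambda_j}\,e^{-s_0(\lambda_j-\lambda_*)}\le C .$$
Suppose in addition that $b\to b_0$ and $s\to\infty$. The branches with $\lambda_j(b_0)>\lambda_*(b_0)$ stay uniformly above $\lambda_*$, so they contribute $O(e^{-cs})$. Each of the finitely many other branches has slope $\lambda_*'(b_0)$ at $b_0$, because $\lambda_j-\lambda_*$ has a minimum there. Hence $\mathcal M\to\lambda_*'(b_0)$.

(iii) *$b\to\infty$ and $bs\to\infty$.* Then $\mathcal M\to\frac12$ by Lemma 6.

Together these cases give all three assertions. ∎

### 6.2 Cycle decomposition

Let $t_k=\operatorname{Tr}W^k$, $b_L=L^2\omega_L$ and $s_k=k\beta/L^2$. Separation of variables and scaling give $\partial_\omega t_k=-k\beta\,t_k\,\mathcal M(b_L,s_k)$. Differentiate the identity $\sum_NZ_Nz^N=\exp\sum_kt_kz^k/k$ in $z$ and in $\omega$, and compare coefficients. This gives
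$$\rho=\sum_{k\ge1}\rho_k,\qquad m_L=\sum_{k\ge1}\rho_k\,\mathcal M(b_L,s_k),\qquad\rho_k=L^{-3}t_kr_k, \tag{6.7}$$
where $r_k=Z_{N-k}/Z_N$ for $k\le N$ and $r_k=0$ otherwise. The same formulas hold for $\tilde m_L$ with $r_k=\zeta^k$.

By (2.2), $L^{-3}t_k\le(2\pi k\beta)^{-3/2}$. For fixed $k$ this becomes an equality in the limit, since $\omega_L\to0$. In both ensembles
$$r_k\le r_1^k\le e^{k\beta E_1}\le e^{Cs_k(1+b_L)}. \tag{6.8}$$
The first two inequalities are clear for $r_k=\zeta^k$. In the canonical case the first follows from the classical log-concavity of $Z_N$. Indeed, $Z_N$ is the complete symmetric function of the numbers $e^{-\beta E_j}$, so $Z_N^2-Z_{N-1}Z_{N+1}$ is a Schur function by the Jacobi–Trudi identity, and hence nonnegative. The second follows from $Z_N\ge e^{-\beta E_1}Z_{N-1}$. The third is the bound $E_1\le C(\omega_L+L^{-2})$, obtained from a test function in a cube of side $\min(L,\omega_L^{-1/2})$.

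We claim that $r_k\to1$ for each fixed $k$. By (6.8), $\limsup r_1\le1$. If $r_1\le r<1$ along a subsequence, then (6.7) gives
$$\rho\le\sum_kr^k(2\pi k\beta)^{-3/2}<\rho_0,$$
a contradiction. Thus $r_1\to1$. The same argument with $N-i$ particles gives $Z_{N-i-1}/Z_{N-i}\to1$ for fixed $i$, which proves the claim.

Fix $T>0$ and call $k$ *short* if $s_k(1+b_L)\le T$. Every fixed $k$ is eventually short. For short $k$, (6.8) gives $\rho_k\le e^{CT}(2\pi k\beta)^{-3/2}$. Dominated convergence and Lemma 7 yield
$$\sum_{\text{short}}\rho_k\to\rho_0,\qquad\sum_{\text{short}}\rho_k\,\mathcal M(b_L,s_k)\to0 .$$
The remaining weights are nonnegative, and their sum tends to $\rho-\rho_0$. On those indices, Lemma 7 shows that $\sup|\mathcal M(b_L,s_k)-\lambda_*'(b_0)|$ tends to $0$ when first $L\to\infty$ and then $T\to\infty$. This proves the limit formula in both ensembles.

### 6.3 The range of uniform convergence

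Let $\rho>\rho_0$. By Theorem 2, $m_L\to m_\infty$ locally uniformly on $\omega>0$. Applying the limit formula along sequences $\omega_L$ that tend to zero slowly enough, we recover Schafroth's value $m_\infty(0+)=(\rho-\rho_0)/2$.

Suppose $K_L\to\infty$. Any sequence $\omega_L\in[K_LL^{-2},1]$ has a subsequence that either has a positive limit, or tends to $0$ with $L^2\omega_L\to\infty$. In both cases $m_L(\omega_L)-m_\infty(\omega_L)\to0$ along that subsequence. This proves uniform convergence.

Conversely, suppose $K_L\le K$ along a subsequence. The function $\lambda_*(b)-b/2$ tends to $0$ as $b\to\infty$, by (6.4). It is strictly positive: a solution of $Du=0$ in $H^1_0(Q)$, extended by zero, is a Gaussian times a compactly supported entire function, and so vanishes. Being piecewise analytic, it therefore has a nonzero derivative at some $b_0>K$. For $\omega_L=b_0/L^2$,
$$m_L(\omega_L)-m_\infty(\omega_L)\to(\rho-\rho_0)\big(\lambda_*'(b_0)-\tfrac12\big)\ne0 .\qquad∎$$
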